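\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\def\vep{\varepsilon}
\def\sm{\setminus}
\def\h#1{\widehat{#1}}

\begin{document}
\title[Hulls of arcs and curves: an elementary proof]{Polynomial Hulls of Arcs and Curves:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Izzo's theorem that every Cantor set $E$ in $\C^N$ lies on an arc, and for $N\geq 2$ on a simple closed curve, $J$ whose polynomial hull is $J\cup\h E$. One explicit perturbation and Baire's theorem replace the theory of hulls of curves and of totally real manifolds. The components of $J\sm E$ have smooth closures, a point left open in Izzo's correction to his paper. Short proofs follow for the existence of arcs and curves in $\C^3$ with nontrivial hulls containing no analytic discs, and of polynomially convex arcs and curves of almost full measure.
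\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give simple proofs of the results of Alexander Izzo \cite{I} on polynomial hulls of arcs and simple closed curves. We fix some terminology and then state these results.

An \emph{arc} is a homeomorphic image of $[0,1]$, and a \emph{simple closed curve} is a homeomorphic image of the circle. \emph{Smooth} means $C^\infty$, and a \emph{smooth arc} is the image of a smooth embedding of $[0,1]$. Lebesgue measure on $\C^N$ is written $m$. For compact $X\subset\C^N$, the \emph{polynomial hull} is
$$\h X=\{z\in\C^N: |p(z)|\leq \max_X|p|\ \text{for every polynomial } p\},$$
and $X$ is \emph{polynomially convex} when $\h X=X$. The closure of the polynomials in $C(X)$ is denoted by $P(X)$; its maximal ideal space is $\h X$. As in \cite{DF}, $P(X)$ has \emph{dense invertibles} if its invertible elements form a dense subset. By Hurwitz's theorem, $\h X$ then contains no analytic disc.

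\begin{theorem}\label{no-disc}
In $\C^3$ there are both an arc and a simple closed curve $J$ for which $\h J\neq J$ and $P(J)$ has dense invertibles.
\end{theorem}

\begin{theorem}\label{large}
Suppose $\Omega\subset\C^N$ is bounded, connected, and open, $x_0\in\Omega$, and $\vep>0$. Some polynomially convex arc $J\subset\Omega$ passes through $x_0$, satisfies $m(\Omega\sm J)<\vep$ and $P(J)=C(J)$, and is such that the polynomials without zeros on $J$ are dense in $P(\overline\Omega)$. When $N\geq2$, some simple closed curve has these properties too.
\end{theorem}

Both theorems rest on the following one, which is the central result.

\begin{theorem}\label{general}
Suppose $E\subset\C^N$ is a Cantor set, or any compact, totally disconnected set with more than one point, and $\Omega$ is a connected open set containing $E$. There is an arc $J$ with $E\subset J\subset\Omega$ such that
$$\h J=J\cup\h E$$
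and every component of $J\sm E$ has a smooth arc as its closure. When $N\geq2$, some simple closed curve has these properties too.
\end{theorem}

\begin{corollary}\label{cor}
If in addition $E$ is polynomially convex, then so is $J$, and $P(J)=C(J)$.
\end{corollary}

We now describe earlier work. Arcs with $\h J\neq J$ go back to John Wermer \cite{W} and Walter Rudin \cite{R}, and hulls without analytic discs to Gabriel Stolzenberg \cite{S1}. The results above appear in \cite{I}, with $\Omega$ a Runge domain of holomorphy. There the existence of an arc through a Cantor set with $\h J=J\cup\h E$ is credited also to Lee Stout. The proof in \cite{I} starts from an arc provided by a theorem of Whyburn \cite{Wh} and applies to it infinitely often a perturbation theorem of Leandro Arosio and Erlend Forn\ae ss Wold \cite{AW}. That theorem, which extends work of L\o w and Wold \cite{LW}, depends on approximation by automorphisms of $\C^N$. (See \cite{ASW} for a further development.)

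Izzo later pointed out a gap in his proof \cite{II}: it had not been shown that the initial arc can be chosen so that the components of $J\sm E$ have smooth closures. He left that question open and gave a new proof, which yields smooth open arcs, removes the Runge hypothesis, and allows $E$ to be any compact subset of an arc. This second proof is an induction with nine conditions. It invokes a result of Izzo and Stout \cite{IS} that rests on the theorem of Stolzenberg \cite{S2} and Herbert Alexander \cite{A} on analytic structure in hulls of rectifiable curves.

Our proof of Theorem~\ref{general} uses none of these results. Given a point outside $J\cup\h E$, we move the relevant part of $J$ slightly, into one explicit algebraic hypersurface that avoids a fixed neighborhood of the point. A polynomial separating that neighborhood from the moved curve can then be written down, and Baire's theorem takes care of all points at once. The idea of pushing a manifold into hypersurfaces is present in \cite{LW,AW}, where many hypersurfaces in general position are used. What shortens the argument here is that one hypersurface suffices if it is made to miss the neighborhood. The initial arc comes from a nested construction of the classical Denjoy--Riesz type, arranged so as to answer the question from \cite{II} for totally disconnected sets.

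Theorem~\ref{no-disc} also requires a totally disconnected set in $\C^3$ with a suitable hull, which in \cite{I} is quoted from \cite{I0}. We include a short construction. Its plan is that of \cite{I0}, which builds on Duval and Levenberg \cite{DL} and on Dales and Feinstein \cite{DF}.

\section{The proofs}

We prove Theorem~\ref{general} first, then Corollary~\ref{cor}, Theorem~\ref{large}, and Theorem~\ref{no-disc}.

Let $E$ and $\Omega$ be as in Theorem~\ref{general}. Call $J$ \emph{admissible} if it is a simple closed curve or an arc with end points in $E$, if $E\subset J\subset\Omega$, and if the closure of each component of $J\sm E$ is a smooth arc. We need two lemmas. The first is purely topological.

\begin{lemma}\label{topology}
There exist an admissible arc and an admissible simple closed curve.
\end{lemma}

\begin{proof}
We use two standard facts about a connected open set $G\subset\R^d$, $d\geq2$. First, no set of topological dimension at most $d-2$ disconnects $G$ \cite[Corollary~1, p.~48]{HW}, so $G\sm E$ is connected. Second, $G$ is not disconnected by a polygonal arc that lies in $G$ except possibly for one end point, since paths can be led alongside the arc and around its other end. In particular, such an arc can be prolonged through finitely many prescribed points of $G$.

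A \emph{slit ball} is an open ball with its center and one radius removed. A \emph{cell} $(W,a,b)$ consists of a connected open set $W\subset\Omega$ and distinct points $a,b\in E$ such that $W$ coincides near each of them with a slit ball centered there, and the \emph{core} $F=(E\cap W)\cup\{a,b\}$ is compact. We first show how to subdivide a cell into small cells and single points, joined in a chain by polygonal arcs.

Given $0<\vep<|a-b|$, choose an open set $V\supset F$ whose components have diameter less than $\vep$. Let $B_a,B_b$ be closed balls about $a,b$ so small that the open balls of twice the radius lie in $V$ and meet $W$ in slit balls. A slit shell is connected, so $W\sm(B_a\cup B_b\cup E)$ is connected. By compactness, only finitely many components of $V\cap W$ meet $F$. Hence there is a polygonal arc $\lambda\subset W\sm E$ that meets each of these components and runs from $\partial B_a$ to $\partial B_b$ without otherwise touching the two balls.

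Let $G_1,\dots,G_k$ be the components of $(V\cap W)\sm\lambda$ that meet $F$ or contain a slit ball about $a$ or $b$, with $G_1$ belonging to $a$ and $G_k$ to $b$. Again there are finitely many. Put $F_i=F\cap G_i$, adding $a$ to $F_1$ and $b$ to $F_k$. These sets partition $F$ and are open in $F$, hence compact. Each $G_i$ with $1<i<k$ borders a short segment of $\lambda$, because the component of $V\cap W$ containing $G_i$ meets $\lambda$. Take these segments disjoint and interior to $\lambda$, number the $G_i$ in their order along $\lambda$, and delete the open segments. There remain $k-1$ arcs, the $i$th of which leads from the boundary of $G_i$ to that of $G_{i+1}$.

Prolong each of their ends polygonally inside the adjacent $G_i$ until it first reaches $F_i$. This gives arcs $\lambda_i$ from $b_i\in F_i$ to $a_{i+1}\in F_{i+1}$, with interiors in $W\sm E$. Set $a_1=a$ and $b_k=b$. Since one prolongation does not disconnect $G_i$, we can arrange that the interiors of the $\lambda_i$ are disjoint and that $a_i\neq b_i$ unless $F_i$ is a single point. When $a_i\neq b_i$, the set $W_i=G_i\sm\bigcup_j\lambda_j$ is connected, and $(W_i,a_i,b_i)$ is a cell with core $F_i$ and diameter less than $\vep$. This completes the subdivision.

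Now join two points of $E$ by a polygonal arc in $\Omega$, and take a subarc $\lambda_0$ that meets $E$ exactly in its end points $a,b$. Then $(\Omega\sm\lambda_0,a,b)$ is a cell with core $E$. Subdivide it, subdivide the resulting cells, and so on, with $\vep<1/n$ at stage $n$. Assign $[0,1]$ to the first cell. Whenever a cell is subdivided, cut its interval into equal parts, one for each new arc and each new cell, in their order. Let $\sigma_n$ be the continuous map that parametrizes each arc drawn in the first $n$ stages on its interval, and is affine from $a_i$ to $b_i$ on the interval of each cell of stage $n$.

The later maps differ from $\sigma_n$ by at most $1/n$, so they converge uniformly to a map $\sigma$. It sends the interiors of the intervals of the arcs injectively into $\Omega\sm E$, and the remaining parameters onto $E$. The intervals of the arcs are dense, so one of them lies between any two remaining parameters. The images of these two parameters therefore fall in different sets of the partition of $E$ at some stage. Thus $\sigma$ is injective. Its image is an arc from $a$ to $b$ containing $E$, and adding $\lambda_0$ gives a simple closed curve.

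In both, each component of the complement of $E$ has a polygonal arc as its closure. Round off the corners not in $E$, within disjoint balls in $\Omega\sm E$ that meet the curve only in the two edges at the corner. The result is admissible.
\end{proof}

All the complex analysis needed for Theorem~\ref{general} is in the second lemma.

\begin{lemma}\label{perturb}
Let $N\geq2$ and let $J$ be admissible. Each point outside $J\cup\h E$ has a neighborhood $Q$ with the following property. For every $k$ there are smooth maps $v:\C^N\to\C^N$, with compact support in $\Omega\sm E$ and arbitrarily small $C^k$-norm, such that the polynomial hull of $(\id+v)(J)$ misses $Q$.
\end{lemma}

\begin{proof}
Take the point to be the origin. Choose a polynomial $p$ with $|p(0)|>2$ and $|p|<1$ on $E$, and let $\Gamma=J\cap\{|p|\geq1\}$. This compact subset of $J\sm E$ lies in finitely many disjoint smooth arcs. Parametrize them on disjoint intervals in $(0,1)$, and extend the parametrization and its inverse. This gives smooth maps $\gamma:[0,1]\to\C^N$ and $\tau:\C^N\to[0,1]$ with $\gamma(\tau(x))=x$ for $x\in\Gamma$.

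The complex linear forms that vanish somewhere on $\Gamma$ lie in a smooth one-parameter family of subspaces of real codimension two, so they form a null set. After a linear change of coordinates we may therefore assume that $|z_1|>1$ on $\Gamma$. Set
$$Q=\{z: |z|<1/2,\ |p(z)|>2\},$$
and fix a smooth function $\chi$, equal to $1$ on $\Gamma$, with compact support in $(\Omega\sm E)\cap\{|\gamma_1\circ\tau|>1\}$.

Approximate $\gamma_1,\gamma_2$ in $C^k[0,1]$ by polynomials $f,g$ in one variable, with $f$ nonconstant and $|f\circ\tau|>1$ on the support of $\chi$. Put
$$v=\chi\cdot\bigl(f-\gamma_1,\ g+f^{-n}-\gamma_2,\ 0,\dots,0\bigr)\circ\tau .$$
On the support of $\chi$, the function $(f\circ\tau)^{-n}$ tends to $0$ with all its derivatives as $n\to\infty$. So $\|v\|_{C^k}$ is as small as we please if the approximations are close and then $n$ is large. In particular, we may assume that $|p|\leq2$ on $(\id+v)(J\sm\Gamma)$. Now define
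$$q(z)=\prod_{f(s)=z_1}\Bigl(z_1^n\bigl(z_2-g(s)\bigr)-1\Bigr),$$
the product being over the complex roots $s$ of $f(s)=z_1$, with multiplicity. It is symmetric in the roots, so $q$ is a polynomial in $z_1,z_2$.

For $x\in\Gamma$ and $t=\tau(x)$, the first two coordinates of $x+v(x)$ are $f(t)$ and $g(t)+f(t)^{-n}$. The factor with $s=t$ vanishes there, so $q=0$ on $(\id+v)(\Gamma)$. For $z\in Q$, the numbers $z_2-g(s)$ are bounded independently of $z$ and $n$, while $|z_1^n|<2^{-n}$. So $q$ has no zeros on $Q$ once $n$ is large. As $l\to\infty$, the polynomials $q\cdot(p/2)^l$ thus stay uniformly bounded on $(\id+v)(J)$ and tend to infinity at each point of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $J_0$ be an admissible arc or simple closed curve. If $N=1$, the arc $J_0$ will do, since every planar arc is polynomially convex. Let $N\geq2$. Choose a bounded open set $\Omega_0$ with $J_0\subset\Omega_0\subset\Omega$. Let $\mathcal D$ be the set of maps $\Phi=\id+u$, where $u:\C^N\to\C^N$ is smooth, vanishes on $E$ and off $\Omega_0$, and satisfies $\sup\|Du\|<1$. Each $\Phi$ is a diffeomorphism of $\C^N$ that fixes the points of $E$ and preserves $\Omega_0$, so $\Phi(J_0)$ is admissible. In the $C^\infty$-topology, $\mathcal D$ is a translate of an open subset of a Fr\'echet space, hence a Baire space.

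For each closed ball $B$ with rational center and radius, let
$$\mathcal A_B=\{\Phi\in\mathcal D: \h{\Phi(J_0)}\cap B=\emptyset\}.$$
This set is open. Indeed, if $\Phi\in\mathcal A_B$, then finitely many sets $\{|p|>1\}$, with $p$ a polynomial and $|p|<1$ on $\Phi(J_0)$, cover $B$, and the same polynomials serve for all maps near $\Phi$. The boundary of an open set is nowhere dense, so some $\Phi\in\mathcal D$ lies on the boundary of no $\mathcal A_B$. Put $J=\Phi(J_0)$.

Let $z\notin J\cup\h E$. Apply Lemma~\ref{perturb}, with the $v$ supported in $\Omega_0$ (its proof does not use connectedness), and choose $B$ with $z\in B\subset Q$. The maps $\Phi+v\circ\Phi$ show that $\Phi$ is in the closure of $\mathcal A_B$. Hence $\Phi\in\mathcal A_B$, and $z\notin\h J$. Thus $\h J\subset J\cup\h E$, and the opposite inclusion is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
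Clearly $\h J=J$. By the Oka--Weil theorem, $P(E)$ contains the locally constant functions, so $P(E)=C(E)$. We now use \cite[Corollary~1.6.8]{Stout}: if $Y\subset X$ are compact, $Y$ is rationally convex, and $X\sm Y$ has two-dimensional Hausdorff measure zero, then a continuous function on $X$ is uniformly approximable by rational functions with poles off $X$ provided the corresponding statement holds for its restriction to $Y$. Take $X=J$ and $Y=E$, and apply the Oka--Weil theorem on $J$.
\end{proof}

In what follows, a sequence of polynomials is called \emph{dense} if it is dense among the polynomials for uniform convergence on compact sets. For $J$ as in Theorem~\ref{general} and any polynomial $p$, the set $p(J\sm E)$ has area zero. Consequently,
\begin{equation}\label{zero-free}
\begin{gathered}
\text{if $p$ has no zeros on $\h E$, then there are arbitrarily}\\
\text{small $\alpha\in\C$ such that $p-\alpha$ has no zeros on $\h J$.}
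\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{large}]
As in \cite{I}, we remove a thin set from $\Omega$. Choose a dense sequence of polynomials $p_n$ with $p_n(x_0)\neq0$, and a countable dense set $D\subset\R$ containing no real coordinate of $x_0$. The points at which some $p_n$ vanishes or some real coordinate lies in $D$ form a null set $Z$. So there is an infinite compact set $E\subset\Omega\sm Z$ with $x_0\in E$ and $m(\Omega\sm E)<\vep$.

For $c\in D$, the characteristic functions of $\{\operatorname{Re}z_j<c\}$ and $\{\operatorname{Im}z_j<c\}$ belong to $P(E)$ by Runge's theorem, and these functions separate the points of $E$. Hence $E$ is totally disconnected and $P(E)=C(E)$, so $E$ is polynomially convex. Theorem~\ref{general}, Corollary~\ref{cor}, and \eqref{zero-free} finish the proof.
\end{proof}

The last lemma is a form of \cite[Theorem~1.4]{I0}.

\begin{lemma}\label{set}
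There is a compact, totally disconnected set $E\subset\C^3\sm\{0\}$ such that $0\in\h E$ and some dense sequence of polynomials has no zeros on $\h E$.
\end{lemma}

\begin{proof}
Let $B=\{|z|\leq3\}$. Take a dense sequence $(h_n)$ of real-valued affine functions on $\C^3$, put $\varphi_n=|z|^2+h_n$, and let $L_n$ be a Lipschitz constant for $\varphi_n$ on $B$. Choose $r_n>0$ with $\sum r_n\leq1$ and $L_n\sum_{j>n}r_j\leq r_n^2/4$. The compact set
$$\Sigma=\{z\in B: |z|\geq1,\ |\varphi_n(z)|\geq r_n^2/4\ \text{for all } n\}$$
is totally disconnected, because any two points receive opposite signs from some $\varphi_n$.

We claim that $\Sigma$ meets the common zero set $V$ of any two entire functions vanishing at $0$. Since $V$ has positive dimension at each of its points, the maximum principle on analytic sets applies. For $x\in V$, $r>0$, and $h$ real-valued and affine, it gives $y\in V$ with $|y-x|=r$ and $h(y)\geq h(x)$. Start from $x_0\in V$ with $|x_0|=2$. Given $x_{n-1}$, the function $\varphi_n-|z-x_{n-1}|^2$ is affine, so some $y\in V$ with $|y-x_{n-1}|=r_n$ satisfies $\varphi_n(y)\geq\varphi_n(x_{n-1})+r_n^2$. At one of $x_{n-1}$ and $y$ we have $|\varphi_n|\geq r_n^2/2$; call that point $x_n$. By the choice of the $r_n$, the sequence $(x_n)$ converges to a point of $V\cap\Sigma$.

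Next take a dense sequence of polynomials $p_n$ with $p_n(0)\neq0$. Define $q_0=1$ and
$$q_n=\frac{p_n}{p_n(0)}\,e^{l_n(q_{n-1}-1)},\qquad Y_n=\{z\in B:\operatorname{Re}q_n(z)\geq1/2\},$$
with $l_n$ so large that $|q_n|<1/2$ on $B\sm Y_{n-1}$. Then $q_n$ is entire, $q_n(0)=1$, the sets $Y_n$ decrease, and $p_n$ has no zeros on $Y_n$. Each $Y_n$ is polynomially convex, being the part of $B$ where $|e^{-q_n}|\leq e^{-1/2}$.

Put $E=\Sigma\cap\bigcap_n Y_n$. Then $\h E\subset Y_n$, so no $p_n$ vanishes on $\h E$. For any polynomial $p$, the claim gives a point of $\Sigma$ at which $p=p(0)$ and $q_n=1$, and this point lies in $Y_n$. By compactness, $p$ takes the value $p(0)$ on $E$. Hence $0\in\h E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-disc}]
Apply Theorem~\ref{general} to the set $E$ of Lemma~\ref{set}, with $\Omega=\C^3\sm\{0\}$. Then $0\in\h J\sm J$. By \eqref{zero-free}, the polynomials without zeros on $\h J$ are dense in $P(J)$. They are invertible, since $\h J$ is the maximal ideal space of $P(J)$.
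\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Alexander, {\it Polynomial approximation and hulls in sets of finite linear measure in $\C^n$}, Amer.\ J. Math.\ {\bf 93} (1971), 65--74.

\bibitem{ASW} L. Arosio, H. Samuelsson Kalm, and E. F. Wold, {\it Polynomial convexity of $\bar\partial$-flat perturbations of totally real sets}, arXiv:2510.11943.

\bibitem{AW} L. Arosio and E. F. Wold, {\it Totally real embeddings with prescribed polynomial hulls}, Indiana Univ.\ Math.\ J. {\bf 68} (2019), 629--640.

\bibitem{DF} H. G. Dales and J. F. Feinstein, {\it Banach function algebras with dense invertible group}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 136} (2008), 1295--1304.

\bibitem{DL} J. Duval and N. Levenberg, {\it Large polynomial hull with no analytic structure}, Complex Analysis and Geometry (Trento, 1995), Longman, Harlow, 1997, 119--122.

\bibitem{HW} W. Hurewicz and H. Wallman, {\it Dimension Theory}, Princeton University Press, Princeton, 1948.

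\bibitem{I0} A. J. Izzo, {\it Spaces with polynomial hulls that contain no analytic discs}, Math.\ Ann.\ {\bf 378} (2020), 829--852; arXiv:1801.02252.

\bibitem{I} A. J. Izzo, {\it Polynomial hulls of arcs and curves}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 149} (2021), 199--207; arXiv:1912.10359.

\bibitem{II} A. J. Izzo, {\it Polynomial hulls of arcs and curves II}, arXiv:2106.09892.

\bibitem{IS} A. J. Izzo and E. L. Stout, {\it Polynomially convex arcs in polynomially convex simple closed curves}, arXiv:2103.17214.

\bibitem{LW} E. L\o w and E. F. Wold, {\it Polynomial convexity and totally real manifolds}, Complex Var.\ Elliptic Equ.\ {\bf 54} (2009), 265--281.

\bibitem{R} W. Rudin, {\it Subalgebras of spaces of continuous functions}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 7} (1956), 825--830.

\bibitem{S1} G. Stolzenberg, {\it A hull with no analytic structure}, J. Math.\ Mech.\ {\bf 12} (1963), 103--111.

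\bibitem{S2} G. Stolzenberg, {\it Uniform approximation on smooth curves}, Acta Math.\ {\bf 115} (1966), 185--198.

\bibitem{Stout} E. L. Stout, {\it Polynomial Convexity}, Birkh\"auser, Boston, 2007.

\bibitem{W} J. Wermer, {\it Polynomial approximation on an arc in $C^3$}, Ann.\ of Math.\ (2) {\bf 62} (1955), 269--270.

\bibitem{Wh} G. T. Whyburn, {\it Concerning the proposition that every closed, compact, and totally disconnected set of points is a subset of an arc}, Fund.\ Math.\ {\bf 18} (1932), 47--60.

\end{thebibliography}
\end{document}
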